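\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\ad}{\operatorname{ad}}

\title[Kodaira--Spencer maps and zero curvature]{The nonabelian Kodaira--Spencer map from the zero-curvature equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fu and Sheng computed the residue of the nonabelian Gauss--Manin connection along the Dolbeault moduli space, and showed that it is an integrable, graded Higgs field. We deduce their theorem from the gauge transformation rule and the zero-curvature equation of an ordinary flat connection.
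\end{abstract}

\maketitle

\section{Introduction}

P.~Griffiths \cite{Griffiths} found the graded pieces of the Gauss--Manin connection by differentiating an arbitrary section of a step of the Hodge filtration. Only one term of the derivative leaves that step, and this term is a contraction with the Kodaira--Spencer class. We show that the same plan works for nonabelian cohomology.

We work over $\C$. Fix a connected reductive group $G$ and a smooth projective family $\alpha\colon X\to S$ over a smooth variety. We take the fibers to be connected; otherwise everything below is, locally on $S$, a product over the components. Write $M=M^{sm}_{Hod}(X/S,G)$ for the smooth Zariski dense locus in the moduli space of principal $G$-bundles with integrable $\lambda$-connection on the fibers of $\alpha$. The framework is due to C.~Simpson; see \cite[\S\S7--9]{Moduli}, \cite{Simpson} and the summary in \cite[Theorem 1.1]{FS}.

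\begin{theorem}[Simpson]\label{simpson}
\leavevmode
\begin{enumerate}
\item The projection $\tilde f=(p,\lambda)\colon M\to S\times\A^1$ is smooth, and equivariant for the $\Gm$-action $t\cdot(P,\nabla)=(P,t\nabla)$. The loci $\lambda=1$ and $\lambda=0$ are $M_1=M^{sm}_{dR}(X/S,G)$ and $M_0=M^{sm}_{Dol}(X/S,G)$.
\item Over a small ball $S'\subset S$ around $s$, monodromy identifies $M_1$ analytically with $S'\times M_B^{sm}(X_s,G)$, where the points of the second factor are conjugacy classes of Zariski dense representations of $\pi_1(X_s)$. The Gauss--Manin lift $\nabla_{GM}(a)$ of a vector field $a$ on $S'$ is then $(a,0)$.
\item $\nabla_{GM}$ has a $\Gm$-equivariant extension $\tilde\nabla\colon\lambda\cdot p^*T_S\to T_{M/\A^1}$.
\end{enumerate}
\end{theorem}

The map $(P,\nabla)\mapsto((P,\lambda^{-1}\nabla),\lambda)$ identifies the dense open set $M^*=\{\lambda\neq0\}$ with $M_1\times\Gm$, and $\Gm$ acts on the second factor only. For a local vector field $a$ on $S$, put
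\[
H_a=(\nabla_{GM}(a),0)\quad\text{on }M^*.
\]
By equivariance, $V_a=\tilde\nabla(\lambda a)$ is the unique extension of $\lambda H_a$ across $M_0$. The \emph{nonabelian Kodaira--Spencer map} is the residue
\[
\theta_{KS}\colon T_S\to g_*T_{M_0/S},\qquad \theta_{KS}(a)=V_a|_{M_0},
\]
where $g\colon M_0\to S$ is the projection.

Let $\alpha'$ denote any base change of $\alpha$, and let $(\mathcal E,\Theta)$ be a local universal Higgs bundle on $X\times_SM_0$. Since $\Theta$ is integrable, it maps the pullback of $T_{X/S}$ into the kernel of the first differential of the Higgs complex of $\ad\mathcal E$. Pulling back a class and applying $\Theta$ therefore gives a map
\begin{equation}\label{tau}
\begin{gathered}
\tau\colon R^1\alpha_*T_{X/S}\longrightarrow g_*\mathbb R^1\alpha'_*\bigl(\ad\mathcal E\otimes\Omega^\bullet_{X/S},[\Theta,\cdot]\bigr)\cong g_*T_{M_0/S},\\
\tau[\chi_{ij}]=[(\Theta(\chi_{ij}),0)].
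\end{gathered}
\end{equation}
Let $\rho_{KS}\colon T_S\to R^1\alpha_*T_{X/S}$ be the usual Kodaira--Spencer map. We give a new proof of the main result of Y.~Fu and M.~Sheng.

\begin{theorem}[{\cite[Theorem 1.2]{FS}}]\label{main}
One has $\theta_{KS}=\tau\circ\rho_{KS}$. Furthermore:
\begin{itemize}
\item[(i)] $[\theta_{KS}(a),\theta_{KS}(b)]=0$ for all local sections $a,b$ of $T_S$;
\item[(ii)] for every $t\in\C^*$, the maps $t_*\circ(t\,\theta_{KS})$ and $t^*\theta_{KS}$ from $g^*T_S=t^*g^*T_S$ to $t^*T_{M_0/S}$ are equal.
\end{itemize}
\end{theorem}

The proof in \cite{FS} develops an infinitesimal calculus for $\lambda$-connections, uses it to transport them across deformations of the variety, and relates the result to $\tilde\nabla$ through Hodge stacks. Property (i) comes there from descent to the Dolbeault stack. For curves, T.~Chen \cite{Chen} had computed the residue by identifying the deformations of a triple (curve, bundle, $\lambda$-connection) with the hypercohomology of an Atiyah complex, and then splitting that complex. Y.~H.~J.~Lam and D.~Litt \cite[\S3]{LL} use Atiyah complexes in any dimension for $\mathrm{SL}_r$, and M.~Barz \cite{Barz} gives a construction by stacks in characteristic $p$. On curves, the degeneration of isomonodromy to Hitchin flows appears already in \cite{LO,BZF}.

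We do not construct the lift $V_a$ as a deformation. We subtract from $H_a$ an \emph{arbitrary} lift $u$ of $a$ that is holomorphic across $M_0$. The difference is vertical, so it is a cohomology class on a fixed fiber of $\alpha$, and it has a representative in which the pole in $\lambda$ is visible. Hence we need no transport of $\lambda$-connections, no deformation theory of triples, no Atiyah complex and no stack. The only deformation theory used is the description of vertical tangent vectors, which for $\lambda=0$ is already part of \eqref{tau}. The whole computation is the proof of Proposition~\ref{key}. Unlike the constructions in \cite{LL,Barz}, it is confined to $\C$, the setting of Theorem~\ref{main}.

The use of an arbitrary lift is modeled on the abelian computations of \cite{Griffiths,KO}. For nonabelian cohomology, a related criterion for a section to be horizontal is given by L.~Katzarkov and T.~Pantev \cite[\S4]{KP}. The two lemmas below are standard, and we include their proofs for completeness. The second one goes back to Schlesinger and is also used in \cite[\S5]{Chen}.

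\section{Cocycles for $\lambda$-connections}

\'Etale locally on $S$, the Hodge moduli space is the good quotient by $G$ of a fine moduli space $R$ of $\lambda$-connections framed along a section of $\alpha$ \cite{Moduli,Simpson}. A Zariski dense object has a closed orbit, and its stabilizer is the center $Z$ of $G$. By Luna's slice theorem \cite{Luna}, $R$ is a principal $G/Z$-bundle over $M$. Its \'etale local sections give local universal families on $M$.

We now use the analytic topology. Let $U\subset M$ be a small neighborhood of a point of $M_0$, and let $(P,\nabla)$ be such a family on $N=X\times_SU$. Write $N_m$ for the fiber over $m\in U$. As $\alpha$ is smooth and proper, after shrinking $S$ and $U$ we can cover $X$ by charts $X_i\cong\Delta^n\times S$ over $S$, with $\Delta$ a disc, such that $P$ is trivial on each
\[
N_i=X_i\times_SU\cong\Delta^n\times U.
\]
Embed $G$ in a general linear group, so that we can use matrix notation. Let $h_{ij}$ be the transition function from the $i$-th trivialization to the $j$-th, and write $\nabla=\lambda d+A_i$ on $N_i$. Here $d$ is the differential along the fibers of $N\to U$, and $A_i$ is a relative $1$-form with values in the Lie algebra of $G$. These data satisfy
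\begin{equation}\label{data}
\begin{gathered}
h_{jk}h_{ij}=h_{ik},\qquad A_i=h_{ij}^{-1}A_jh_{ij}+\lambda h_{ij}^{-1}dh_{ij},\\
\lambda\, dA_i+A_i\wedge A_i=0 .
\end{gathered}
\end{equation}
On $\lambda=0$, the $A_i$ are the local expressions of $\Theta$.

Let $K^\bullet$ be the complex $\ad P\otimes\Omega^\bullet_{N/U}$ with differential $D=\lambda d+[A_i,\cdot]$. A \emph{cochain} is a pair $(\xi_{ij},\eta_i)$, consisting of sections of $K^0$ on the $N_i\cap N_j$ and of $K^1$ on the $N_i$. We always write both in the $i$-th trivialization. It is a \emph{cocycle} if, as sections of $K^\bullet$,
\begin{equation}\label{cocycle}
\xi_{ij}+\xi_{jk}=\xi_{ik},\qquad \eta_i-\eta_j=D\xi_{ij},\qquad D\eta_i=0.
\end{equation}
The \emph{coboundaries} are the cocycles
\[
\partial B=(B_i-h_{ij}^{-1}B_jh_{ij},\ DB_i).
\]
The same definitions apply on a single fiber $N_m$.

For $v\in T_mU$, let $v_i$ be the lift $(0,v)$ of $v$ to the product $N_i=\Delta^n\times U$. It acts on $A_i$ through the coefficients of $A_i$ in the coordinates of $\Delta^n$. Define a cochain on $N_m$ by
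\[
\delta(v)=\bigl(h_{ij}^{-1}v_j(h_{ij}),\ v_i(A_i)\bigr).
\]
It is linear in $v$, and a holomorphic vector field on $U$ gives a holomorphic cochain on $N$. In general it is not a cocycle. Call $v$ \emph{vertical} if $d\tilde f(v)=0$.

\begin{lemma}\label{vertical}
If $v\in T_mU$ is vertical, then $\delta(v)$ is a cocycle, and $v\mapsto[\delta(v)]$ identifies the vertical tangent space at $m$ with $\mathbb H^1(N_m,K^\bullet)$. If $c$ is a holomorphic cocycle on $N$, the classes of its restrictions to the fibers form a holomorphic vertical vector field $\langle c\rangle$ on $U$.
\end{lemma}

\begin{proof}
Pull back a local universal family to an affine scheme $U'$. Consider its first-order deformations, with the map to $S\times\A^1$ kept fixed. They are the framed deformations modulo infinitesimal changes of frame. As $R$ is a principal $G/Z$-bundle over $M$, they correspond to sections of the pullback of $T_{M/S\times\A^1}$ to $U'$.

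On a trivializing affine \'etale cover, such a deformation has the form
\[
\bigl(h_{ij}(1+\epsilon\xi_{ij}),\ A_i+\epsilon\eta_i\bigr),\qquad\epsilon^2=0.
\]
The coefficient of $\epsilon$ in \eqref{data} is \eqref{cocycle}, and changing the trivializations by $1+\epsilon B_i$ adds $\partial B$. This gives an isomorphism $T_{M/S\times\A^1}\cong\mathbb R^1\alpha'_*K^\bullet$, compatible with the corresponding isomorphism after any base change, in particular at each point. By GAGA for proper morphisms \cite[XII, 4.2]{SGA}, applied to the terms of $K^\bullet$, the same holds analytically. This proves the second assertion. The first follows because the deformation defined by a vertical $v$ has $(\xi_{ij},\eta_i)=\delta(v)$.
\end{proof}

For $\lambda=0$ this is the identification used in \eqref{tau}.

Finally, let $a$ be a vector field on $S$, and let $a_i=(0,a)$ be its lift to $X_i=\Delta^n\times S$. The cocycle $\chi_{ij}=a_j-a_i$ represents $\rho_{KS}(a)$. If $dp(v)$ is the value of $a$ at $p(m)$, then $v_i$ is the tangent vector $(a_i,v)$ to $X\times_SU$, so
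\begin{equation}\label{chain}
v_j=v_i+\chi_{ij}.
\end{equation}
As in \cite[\S6]{FS}, the signs of the two deformation classes are fixed by one rule: from chart $i$ to chart $j$, functions change by $1+\epsilon\chi_{ij}$ and sections by $1+\epsilon\xi_{ij}$.

\section{Isomonodromy}

\begin{lemma}\label{flat}
Let $Y\to\Delta$ be a proper holomorphic submersion with connected fibers. Let $Q$ be a principal $G$-bundle on $Y$ with a relative flat holomorphic connection, whose monodromy representations on the fibers are all conjugate. After shrinking $\Delta$, the relative connection extends to a flat holomorphic connection on $Y$.
\end{lemma}

\begin{proof}
Shrinking $\Delta$, choose a section of $Y\to\Delta$ and a frame of $Q$ along it. By Ehresmann's theorem, each fiber has fundamental group $\pi=\pi_1(Y)$, and the universal cover $\tilde Y$ has connected, simply connected fibers over $\Delta$. The monodromy in our frame is a holomorphic map from $\Delta$ to one orbit $G\cdot\rho\subset\operatorname{Hom}(\pi,G)$. As $G\to G\cdot\rho$ is a submersion, a holomorphic change of frame makes the monodromy equal to $\rho$ near $0$. Parallel transport of this frame along the fibers trivializes $Q$ holomorphically on $\tilde Y$, and $\pi$ acts in this trivialization through the constant matrices given by $\rho$. So the trivial connection descends to $Y$.
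\end{proof}

\begin{proposition}\label{key}
Let $m\in U$ with $\lambda(m)\neq0$, and let $v=H_a(m)$. Then on $N_m$ there is a coboundary $\partial B$ such that
\[
\delta(v)=\bigl(\lambda^{-1}A_i(\chi_{ij}),\,0\bigr)+\partial B .
\]
\end{proposition}

\begin{proof}
Let $\Delta\to U$ be the integral curve of $H_a$ starting at $m$, with parameter $\sigma$, and put $Y=N\times_U\Delta$. Along this curve $\lambda$ is constant. By Theorem~\ref{simpson}(2) and Lemma~\ref{flat}, $\lambda^{-1}\nabla$ extends to a flat connection on $Y$. In the $i$-th chart $\Delta^n\times\Delta$ its connection form is $\omega_i=\lambda^{-1}A_i+B_i\,d\sigma$ for some $B_i$. If $d_Y$ denotes the full differential on $Y$, then
\[
\omega_i=h_{ij}^{-1}\omega_jh_{ij}+h_{ij}^{-1}d_Yh_{ij},\qquad d_Y\omega_i+\omega_i\wedge\omega_i=0 .
\]
At $\sigma=0$, the field $\partial/\partial\sigma$ of the $i$-th chart is $v_i$. Contract the first equation with $v_j$, using \eqref{chain} on its left side, and contract the second with $v_i$. We get
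\begin{align*}
B_i+\lambda^{-1}A_i(\chi_{ij})&=h_{ij}^{-1}B_jh_{ij}+h_{ij}^{-1}v_j(h_{ij}),\\
v_i(A_i)&=\lambda\,dB_i+[A_i,B_i].
\end{align*}
These are the two components of the assertion.
\end{proof}

\section{The proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $M_0$ is smooth, the formula can be checked at each of its points, so we work on $U$. As $\tilde f$ is a submersion, after shrinking $U$ there is a holomorphic vector field $u$ on $U$ with $d\tilde f(u)=(a,0)$. Consider the cochain
\[
c=\bigl(A_i(\chi_{ij}),\,0\bigr)-\lambda\,\delta(u),
\]
which is holomorphic on all of $N$. At each $m\in U\cap M^*$ the vector $\lambda H_a-\lambda u$ is vertical. Proposition~\ref{key} and the linearity of $\delta$ give
\[
\delta(\lambda H_a-\lambda u)=c+\lambda\,\partial B\qquad\text{on }N_m .
\]
By Lemma~\ref{vertical}, $c|_{N_m}$ is therefore a cocycle representing this vector. The equations \eqref{cocycle} hold for $c$ where $\lambda\neq0$, hence on all of $N$ by continuity. So $\langle c\rangle$ is a holomorphic vector field on $U$, equal to $\lambda H_a-\lambda u$ on $U\cap M^*$. By density,
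\begin{equation}\label{formula}
V_a=\lambda u+\langle c\rangle\qquad\text{on }U .
\end{equation}
Now set $\lambda=0$. Then $c$ becomes $(\Theta(\chi_{ij}),0)$, and by \eqref{tau} the identity \eqref{formula} reads $\theta_{KS}(a)=\tau(\rho_{KS}(a))$.

(i) Theorem~\ref{simpson}(2) gives $[H_a,H_b]=H_{[a,b]}$, and these fields kill $\lambda$. Hence $[V_a,V_b]=\lambda V_{[a,b]}$ on $M^*$, and so on $M$. The fields $V_a$ and $V_b$ are tangent to $M_0$, and restricting to $M_0$ gives $[\theta_{KS}(a),\theta_{KS}(b)]=0$.

(ii) The field $H_a$ is $\Gm$-invariant, and $\lambda(t\cdot m)=t\lambda(m)$. So for $m\in M^*$,
\[
t_*\bigl(t\,V_a(m)\bigr)=t\lambda(m)\,H_a(t\cdot m)=V_a(t\cdot m).
\]
By continuity the outer terms agree for $m\in M_0$ as well, which is (ii).
\end{proof}

\begin{remark}
Theorem~\ref{simpson}(3) served only to define $\theta_{KS}$. The right side of \eqref{formula} is a holomorphic extension of the rational vector field $\lambda H_a$, so the argument also reproves Griffiths transversality on $M$.
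\end{remark}

\begin{remark}
Zariski density was used only to know that the orbits are closed, with stabilizer $Z$. The proof therefore applies to every $\Gm$-invariant open subset of the Hodge moduli space which has this property and is smooth over $S\times\A^1$. For $G=\mathrm{GL}_r$, this includes the part of the stable locus that is smooth over $S\times\A^1$.
\end{remark}

\end{document}
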